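\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\bbR{\mathbb R}
\newcommand\norm[1]{\|#1\|}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm d}
\newcommand\etta{\boldsymbol1}
\newcommand\oim{[0,1]^m}
\newcommand\Dm{D([0,1]^m)}
\newcommand\Cm{C([0,1]^m)}
\newcommand\hI{\widehat I}
\newcommand\cK{\mathcal K}
\newcommand\cG{\mathcal G}

\title[Smooth functions and Zolotarev distances]
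{Smooth functions on $C(K)$ and $D$: a nonlinear Grothendieck theorem and Zolotarev distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine what convergence in the Zolotarev distance $\zeta_s$, $s>1$, means for random elements of $\Dm$ or $\Cm$. Given uniform integrability and the moment condition that makes the distance finite, it is equivalent to convergence of the finite-dimensional distributions, uniformly in the time points. The limit may have jumps at random locations. The proof rests on a Grothendieck theorem for smooth functions: if $f$ has smoothness $s$ on the unit ball of $C(K)$, then there is a probability measure $\mu$ on $K$ such that $|f(h)-f(0)|\le C\log^{1-s}(e/\norm h_{L^1(\mu)})$. The constant does not depend on $K$, and the power of the logarithm is best possible for every $s>1$.
\end{abstract}

\maketitle

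\section{Introduction}

Let $s>1$, and write $s=k+\alpha$ with $k$ an integer and $0<\alpha\le1$. Recall that the Zolotarev distance \cite{Zolotarev} between two random elements of a Banach space $B$ is
\begin{equation}\label{zeta}
\zeta_s(X,Y):=\sup_f|\E f(X)-\E f(Y)|,
\end{equation}
where $f:B\to\bbR$ ranges over the measurable, $k$ times Fr\'echet differentiable functions with $\norm{D^kf(x)-D^kf(y)}\le\norm{x-y}^\alpha$. We are interested in $B=\Dm$ and $B=\Cm$, with the supremum norm. There $\zeta_s$ is the basic tool of the functional contraction method of Neininger and Sulzbach \cite{NS}, and similar test functions are used in Stein's method for processes \cite{Barbour,BRZ}.

Janson and Kaijser \cite{JK} (for $m=1$) and Janson \cite{Janson} found when this distance is finite: if $\E\norm X^s$ and $\E\norm Y^s$ are finite, then $\zeta_s(X,Y)<\infty$ exactly when the mixed moments of $X$ and $Y$ of orders less than $s$ agree. The next question is what it means that the distance tends to $0$. In a separable Hilbert space this implies weak convergence \cite{GL,DJN}, but in $C([0,1])$ it does not, see \cite{BR} and \cite[Section 2.1]{NS}. It does imply convergence of the finite-dimensional distributions, and \cite{Barbour,NS,BRZ} give additional conditions under which weak convergence follows. As far as we know, it has not been determined where between these two notions the Zolotarev convergence lies.

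We show here that it lies at the lower end. Under uniform integrability, and with the moments matched, $\zeta_s(X_n,Y)\to0$ if and only if the finite-dimensional distributions converge uniformly in the time points (Theorem \ref{TZ}). If $Y$ is continuous in probability, this just means that the finite-dimensional distributions converge and that $X_n(t_n)-X_n(t)\to0$ in probability whenever $t_n\to t$. The same holds, without moment conditions, for bounded smooth test functions.

The reason is a property of smooth functions on $C(K)$, for any compact $K$. By Grothendieck's theorem \cite{Grothendieck}, a bounded quadratic form $Q$ on $C(K)$ satisfies $|Q(h)|\le C\norm Q\int h^2\dd\mu$ for some probability measure $\mu$. We prove (Theorem \ref{TG}) that every function of smoothness $s$ has such a control measure, with
\begin{equation}\label{intro}
|f(h)-f(0)|\le C\Bigl(\log\frac{e}{\int|h|\dd\mu}\Bigr)^{1-s},
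\qquad \norm h\le1,
\end{equation}
and that this modulus cannot be improved. To allow random jumps, we show further that one measure can serve a whole Skorohod compact set of base points (Theorem \ref{TU} and Lemma \ref{LK}).

The closest earlier results say that functions with uniformly continuous derivative are weakly sequentially continuous. See H\'ajek \cite{Hajek1,Hajek2} and Deville and H\'ajek \cite{DH} for $c_0$ and scattered $K$, and Choi, H\'ajek and Lee \cite{CHL} and \cite[Chapter 6]{HJ} for general $K$. For H\"older derivatives, weak sequential continuity follows from \eqref{intro} by dominated convergence. H\'ajek's lemma \cite[Lemma 6.27]{HJ} is a uniform statement of this kind for disjointly supported functions. We need families that are far from disjoint. For example, let $K$ consist of the subsets $T$ of $\{1,\dots,N\}$ of size $\sigma N$, and let $h_j(T):=\etta\{j\in T\}$. The average of the $h_j$ equals $\sigma$ everywhere, although any $\sigma N$ of them equal $1$ at a common point.

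The idea of combining symmetry with many small steps goes back to Wells \cite{Wells} and H\'ajek \cite{Hajek1}; we use it in a random form. Logarithmic factors like the one in \eqref{intro} occur in the work of Bentkus \cite{Bentkus} on smooth approximations of the norm of $\ell_\infty^n$.

\begin{remark}
The assumption $s>1$ is essential. For $s\le1$, convergence in $\zeta_s$ implies weak convergence \cite[Section 2]{NS}.
\end{remark}

\section{Preliminaries}

\subsection{Smooth functions}
Throughout, $s$, $k$ and $\alpha$ are as above; thus $k=\lceil s\rceil-1\ge1$. Unspecified constants $C$ and $c$ are positive and depend on $s$ only.

Let $0<R\le\infty$, and let $f$ be $k$ times differentiable in a neighbourhood of the ball $\{x:\norm x\le R\}$. We let $\norm f_{s,R}$ be the smallest number $M$ such that, for all $x,y$ in this ball,
\[
\norm{D^\ell f(x)}\le M\quad(1\le\ell\le k),\qquad
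\norm{D^kf(x)-D^kf(y)}\le M\norm{x-y}^\alpha .
\]
Define $d_s(X,Y)$ as in \eqref{zeta}, but using only the measurable $f$ with $|f|\le1$ and $\norm f_{s,\infty}\le1$. Thus $d_s\le\zeta_s$. We also write
\[
L(u):=\frac1{\log(e/u)},\quad 0<u\le1,\qquad L(0):=0 .
\]
Note that $L\le1$, $L(\sqrt u)\le2L(u)$ and $\sqrt u\le CL(u)^{s-1}$.

\subsection{The space $D$}\label{SSD}
We use the definition of $\Dm$ in \cite{Janson}: its elements are right-continuous and have limits in every orthant. Measurability refers to the $\sigma$-field generated by the point evaluations. We need the following facts.
\begin{itemize}
\item[(D1)] Extension by continuity identifies $\Dm$ isometrically with $C(\hI^m)$, where $\hI$ is the split interval, a compact Hausdorff space. Linear combinations of indicators of boxes $[u,1]:=\prod_i[u_i,1]$ are dense in norm. See \cite[Sections 2.1--2.2]{Janson}.
\item[(D2)] The Skorohod topology is defined by the distance
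\[
\inf_\lambda\max\bigl(\norm{x-y\circ\lambda},\ \sup_t|\lambda(t)-t|\bigr),
\]
where $\lambda$ acts on each coordinate by an increasing homeomorphism. It is Polish, and its Borel $\sigma$-field is the one above. See \cite{Neuhaus} and \cite[Remark 5.1]{Janson}.
\item[(D3)] If $Z$ is a random element and $\mu$ is a Baire probability measure on $\hI^m$, then $\int|Z|\dd\mu$ is measurable and
$\E\int|Z|\dd\mu\le\sup_{t\in\oim}\E|Z(t)|$. See \cite[Theorem 6.1 and Lemma 6.2]{Janson}.
\item[(D4)] Every bounded $\ell$-linear form $A$ is measurable. If $\E\norm X^\ell$ and $\E\norm Y^\ell$ are finite and $X$ and $Y$ have the same mixed moments of order $\ell$, then $\E A(X,\dots,X)=\E A(Y,\dots,Y)$. See \cite[Theorems 5.2 and 9.1]{Janson}.
\end{itemize}
Tightness in $\Dm$ refers to the Skorohod topology, and tightness in $\Cm$ to the norm. In $\Cm$, (D3) holds for measures on $\oim$ by Fubini's theorem, and (D4) holds by \cite{JK}.

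\subsection{Some further notation}
$K$ is a compact Hausdorff space, and measures on $K$ are Baire measures. We write $\norm h_\mu:=\int|h|\dd\mu$ and $h^\pm:=\max(\pm h,0)$.

If $K$ is finite, $A$ is an $\ell$-linear form on $C(K)$ and $U\subseteq K$, then
\[
\norm A_U:=\max\bigl\{|A(u_1,\dots,u_\ell)|:\norm{u_i}\le1,\ u_i=0\text{ outside }U\bigr\}.
\]

\section{A Grothendieck theorem}

\begin{theorem}\label{TG}
Let $s>1$, and let $f$ be a function on $C(K)$ with $\norm f_{s,1}\le1$. Then there is a probability measure $\mu$ on $K$ such that
\begin{equation}\label{tg}
|f(h)-f(0)|\le C\,L\bigl(\norm h_\mu\bigr)^{s-1}
\qquad\text{whenever }\norm h\le1 .
\end{equation}
\end{theorem}

\begin{example}\label{Esharp}
The usual smooth maximum shows that \eqref{tg} is best possible. Let $n\ge2$, and let $e_1,\dots,e_n\in C(K)$ have disjoint supports, with $0\le e_j\le1$ and $e_j(t_j)=1$. For $\beta\ge1$, define
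\begin{equation}\label{soft}
F_\beta(x):=\beta^{-1}\log\sum_{j=1}^ne^{\beta x(t_j)} .
\end{equation}
Then $D^\ell F_\beta(x)(u_1,\dots,u_\ell)$ is $\beta^{\ell-1}$ times a joint cumulant of $u_1,\dots,u_\ell$ under a probability measure on $\{t_j\}$. Hence $\norm{D^\ell F_\beta}\le C\beta^{\ell-1}$ for $\ell\le k+1$, and therefore $\norm{F_\beta}_{s,\infty}\le C\beta^{s-1}$.

Take $\beta:=4\log n$ and $f:=c\beta^{1-s}F_\beta$, with $c$ so small that $\norm f_{s,\infty}\le1$. Since $F_\beta(e_j)\ge1$ and $F_\beta(0)=1/4$, we have $f(e_j)-f(0)\ge c'(\log n)^{1-s}$ for all $j$. On the other hand, for any $\mu$ there is some $j$ with $\norm{e_j}_\mu\le1/n$.
\end{example}

We will obtain Theorem \ref{TG} by duality from the following probabilistic version.

\begin{proposition}\label{PG}
Let $f$ be as in Theorem \ref{TG}, and let $0<\sigma\le1$. Let $H$ be a random element of $C(K)$ that takes finitely many values, with $\norm H\le1$ and $\E|H(t)|\le\sigma$ for all $t\in K$. Then
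\begin{equation}\label{pg}
\E|f(H)-f(0)|\le CL(\sigma)^{s-1}.
\end{equation}
\end{proposition}

The plan is to join both $H$ and $0$ to one random point, built from many independent copies of $H$. The copies are arranged in levels of geometrically growing sizes and slowly decreasing amplitudes. A small change of the amplitudes makes each level indistinguishable from a larger one, and this forces the derivative of $f$ to be small on the supports of the copies.

We use induction on $k$. Thus, in the next two lemmas we assume that Proposition \ref{PG} holds for all exponents $s'>1$ with $\lceil s'\rceil-1<k$. (For $k=1$, this assumption is void.) In these lemmas $K$ is finite, and all random variables take finitely many values.

\begin{lemma}\label{LA}
Let $1\le\ell\le k$ and $0<\eta\le1$, and let $A$ be a fixed $\ell$-linear form on $C(K)$.
\begin{itemize}
\item[(i)] Let $U\subseteq K$ be fixed, and let $\Phi_1,\dots,\Phi_\ell:K\to[0,1]$ be random functions with $\E\Phi_i(t)\le\eta$ for all $i$ and $t$. Then
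\[
\E\max_{u_1,\dots,u_\ell}|A(\Phi_1u_1,\dots,\Phi_\ell u_\ell)|\le\theta(\eta)\norm A_U,
\]
where the $u_i$ range over the functions of norm at most $1$ that vanish outside $U$. Here $\theta$ depends only on $k$, and $\theta(\eta)\to0$ as $\eta\to0$.
\item[(ii)] Suppose that $\norm A\le1$, and let $u_1,\dots,u_\ell$ be fixed functions of norm at most $1$. If $V$ is a random set with $\P(t\in V)\le\eta$ for all $t$, then
\[
\E\bigl|A(u_1,\dots,u_\ell)-A(u_1\etta_{K\setminus V},\dots,u_\ell\etta_{K\setminus V})\bigr|\le CL(\eta)^{s-\ell}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
If $\ell=1$, then $A$ is a signed measure, and the left-hand sides are at most $\eta\norm A_U$ and $\eta$, respectively. Suppose that $\ell\ge2$. Then $k\ge2$, so the induction hypothesis covers the exponents $2$ and $s-1$.

(i): Regard $P(v_1,\dots,v_\ell):=A(v_1,\dots,v_\ell)$ as a polynomial on $C(U\times\{1,\dots,\ell\})$. Then $\norm P_{2,1}\le\ell^2\norm A_U$. Choose maximizing $u_i$, depending on $\Phi_1,\dots,\Phi_\ell$, and apply Proposition \ref{PG} with exponent $2$ to $H:=(\Phi_iu_i)_{i=1}^\ell$. This gives the bound $C_kL(\eta)\norm A_U$.

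(ii): The polynomial $P(v_1,\dots,v_\ell):=A(u_1+v_1,\dots,u_\ell+v_\ell)$ on $C(K\times\{1,\dots,\ell\})$ has $\norm P_{s-1,1}\le C$. Apply Proposition \ref{PG} with exponent $s-1$ to $H:=(-u_i\etta_V)_{i=1}^\ell$. This gives the bound $CL(\eta)^{s-2}\le CL(\eta)^{s-\ell}$.
\end{proof}

Let $q:=k+1$, and fix an integer $b\ge2$ such that
\begin{equation}\label{b}
q^k\theta(1/b)\le1/4 .
\end{equation}
For the next lemma, let $H$ satisfy $\norm H\le1$ and
\begin{equation}\label{supp}
\P\bigl(H(t)\ne0\bigr)\le\sigma,\qquad t\in K .
\end{equation}
Define
\[
r:=\Bigl\lfloor\frac{\log(1/\sigma)}{(4q+6)\log b}\Bigr\rfloor,\qquad \rho:=1/r,
\]
and assume that $r\ge1$. Then $cL(\sigma)\le\rho\le CL(\sigma)$.

Let $I_0,I_1,\dots$ be disjoint finite sets, called \emph{levels}, with $|I_0|\in\{1,b\}$ and $|I_{j+1}|=b|I_j|$. Let $H_i$, $i\in\bigcup_jI_j$, be independent copies of $H$. We use only the levels $j\le r+q(r+1)$, and these satisfy
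\begin{equation}\label{count}
\sum_{j\le r+q(r+1)}|I_j|\le b^{(2q+3)r}\le\sigma^{-1/2}.
\end{equation}
Define
\[
n_j(t):=\#\{i\in I_j:H_i(t)\ne0\},\qquad
U_J:=\Bigl\{t:\sum_{j\le J}n_j(t)>0\Bigr\}.
\]

A \emph{profile} is a sequence $a=(a_j)_{j\ge0}$ in $[0,1]$ with $a_j=0$ for $j\ge r$. It is \emph{slow} if $|a_{j+1}-a_j|\le\rho$ for all $j$. For a profile $a$ and a function $h$ with $\norm h\le1$, define pointwise
\begin{equation}\label{S}
S(h,a):=\max\Bigl(h^+,\max_j\max_{i\in I_j}a_jH_i^+\Bigr)-\max\Bigl(h^-,\max_j\max_{i\in I_j}a_jH_i^-\Bigr).
\end{equation}
Then $\norm{S(h,a)}\le1$ and $S(h,0)=h$. Moreover,
\begin{equation}\label{Slip}
\norm{S(h,a)-S(h,a')}\le2\max_j|a_j-a'_j|,\qquad
S(h,a)=h\ \text{ outside }U_r .
\end{equation}

\begin{lemma}\label{LB}
Suppose that $\norm f_{s,1}\le1$. For every fixed $h$ with $\norm h\le1$ and every slow profile $a$,
\begin{equation}\label{lb}
\E|f(S(h,a))-f(h)|\le C\rho^{s-1}.
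\end{equation}
\end{lemma}

\begin{proof}
Let $x:=S(h,a)$, and for $1\le\ell\le k$ let
\[
A_\ell:=D^\ell f(x),\qquad g_\ell(J):=\E\norm{A_\ell}_{U_J}\le1 .
\]
The main step is to show that, for $r\le J\le r+qr$,
\begin{equation}\label{rec}
g_\ell(J)\le\tfrac14g_\ell(J+q)+C\rho^{s-\ell}+C\sum_{p=1}^{k-\ell}\rho^pg_{\ell+p}(J+q).
\end{equation}

Fix $\ell$ and $J$. Choose $u_1,\dots,u_\ell$ attaining $\norm{A_\ell}_{U_J}$, as functions of the copies in the levels $j\le J$. Let $V$ be the set of $t$ such that $n_j(t)>0$ for some $j$ with $J<j\le J+q$. Since $J\ge r$, the set $V$ is independent of $(A_\ell,u_1,\dots,u_\ell)$. Further, $\P(t\in V)\le\sqrt\sigma$ by \eqref{supp} and \eqref{count}. Thus Lemma \ref{LA}(ii), applied conditionally, gives
\begin{equation}\label{clean}
g_\ell(J)\le\E|A_\ell(v_1,\dots,v_\ell)|+C\rho^{s-\ell},
\end{equation}
where $v_i:=u_i\etta_{K\setminus V}$ vanishes outside $U_J\setminus V$.

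For a residue class $\gamma$ modulo $q$, define, with $0/0:=0$,
\[
\Phi^M_\gamma(t):=\frac{\sum_{j\le M,\ j\in\gamma}n_j(t)}{\sum_{j\le M}n_j(t)} .
\]
On $U_J\setminus V$ we have $\sum_\gamma\Phi^J_\gamma=1$, and also $\Phi^M_\gamma=\Phi^J_\gamma$ for $J\le M\le J+q$. In particular,
\begin{equation}\label{expand}
A_\ell(v_1,\dots,v_\ell)=\sum_{\gamma_1,\dots,\gamma_\ell}A_\ell\bigl(\Phi^J_{\gamma_1}v_1,\dots,\Phi^J_{\gamma_\ell}v_\ell\bigr).
\end{equation}

Consider one term. Since $\ell<q$, there is a class $\gamma$ different from all of $\gamma_1,\dots,\gamma_\ell$. Choose $M\in\gamma$ with $J\le M<J+q$; we may then replace $\Phi^J$ by $\Phi^M$ in this term. Divide the levels $0,\dots,M$ into blocks of consecutive levels by cutting after each level in $\gamma$.

Let $a'_j:=a_{j^*}$, where $j^*$ is the smallest element of $\gamma$ with $j^*\ge j$. Then $a'$ is a profile which is constant on each block, and $|a'_j-a_j|\le q\rho$. Put $x':=S(h,a')$ and $A'_\ell:=D^\ell f(x')$. By \eqref{Slip}, $w:=x'-x$ has norm at most $2q\rho$ and vanishes outside $U_r$. Taylor's formula gives
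\[
\Bigl\|A'_\ell-A_\ell-\sum_{p=1}^{k-\ell}\frac1{p!}A_{\ell+p}(w,\dots,w,\,\cdot\,)\Bigr\|\le\norm w^{s-\ell},
\]
where $w$ is repeated $p$ times. Hence
\begin{equation}\label{taylor}
\E\norm{A'_\ell-A_\ell}_{U_{J+q}}\le\Delta:=C\rho^{s-\ell}+C\sum_{p=1}^{k-\ell}\rho^pg_{\ell+p}(J+q).
\end{equation}

Let $\cG$ be the $\sigma$-field which records, for each block, the multiset of the copies $H_i$ in that block. Then $x'$, $A'_\ell$, $U_M$ and the denominator of $\Phi^M_{\gamma_i}$ are $\cG$-measurable. Given $\cG$, the copies in each block are in uniformly random order. A block contains at most one level in $\gamma_i$. That level is not the last one of the block, so it holds at most a fraction $1/b$ of the indices in the block. Consequently,
\[
\E\bigl(\Phi^M_{\gamma_i}(t)\mid\cG\bigr)\le1/b,\qquad t\in K .
\]
The $v_i$ vanish outside $U_M$. Hence Lemma \ref{LA}(i), applied conditionally on $\cG$, and \eqref{taylor} yield
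\[
\E\bigl|A'_\ell(\Phi^M_{\gamma_1}v_1,\dots,\Phi^M_{\gamma_\ell}v_\ell)\bigr|
\le\theta(1/b)\E\norm{A'_\ell}_{U_M}
\le\theta(1/b)\bigl(g_\ell(J+q)+\Delta\bigr).
\]
By \eqref{taylor} again, replacing $A'_\ell$ by $A_\ell$ on the left costs at most $\Delta$. There are at most $q^k$ terms in \eqref{expand}, so \eqref{rec} follows from \eqref{clean} and \eqref{b}.

Now let $G_\ell:=\sum_{n=0}^r2^{-n}g_\ell(r+nq)$. Since $g_\ell\le1$,
\[
\sum_{n=0}^r2^{-n}g_\ell\bigl(r+(n+1)q\bigr)\le2G_\ell+2^{-r}.
\]
Multiply \eqref{rec} for $J=r+nq$ by $2^{-n}$ and sum over $n$. Since $2^{-r}\le C\rho^s$, we obtain
\[
G_\ell\le\tfrac12G_\ell+C\rho^{s-\ell}+C\sum_{p=1}^{k-\ell}\rho^pG_{\ell+p}.
\]
Backward induction on $\ell$ gives $G_\ell\le C\rho^{s-\ell}$. In particular,
\begin{equation}\label{mass}
\E\norm{Df(S(h,a))}_{U_r}\le C\rho^{s-1}.
\end{equation}

Finally, $\lambda a$ is a slow profile for every $\lambda\in[0,1]$. By \eqref{Slip}, the path $\lambda\mapsto S(h,\lambda a)$ is $2$-Lipschitz, and it is constant outside $U_r$. Therefore
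\[
|f(S(h,a))-f(h)|\le2\int_0^1\norm{Df(S(h,\lambda a))}_{U_r}\dd\lambda,
\]
and \eqref{lb} follows from \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PG}]
We first reduce to finite $K$. Given $\eps>0$, cover $K$ by finitely many non-empty open sets $O_j$ on which each possible value of $H$ varies by at most $\eps$. Choose $t_j\in O_j$ and a partition of unity $(\varphi_j)$ subordinate to the cover. The operator $Ty:=\sum_jy_j\varphi_j$ from $\ell_\infty^N$ to $C(K)$ has norm at most $1$, and it maps $(H(t_j))_j$ to within $\eps$ of $H$. The result for $f\circ T$ thus gives \eqref{pg} with an extra term $\eps$. Let $\eps\to0$.

Next, replace $H$ by $\operatorname{sign}(H)(|H|-\sqrt\sigma)^+$. This changes $f(H)$ by at most $\sqrt\sigma$, and by Markov's inequality the new variable satisfies \eqref{supp} with $\sqrt\sigma$ in place of $\sigma$. Since $L(\sqrt\sigma)\le2L(\sigma)$, it suffices to prove \eqref{pg} assuming \eqref{supp}. We may also assume $r\ge1$, since otherwise $L(\sigma)\ge c$ and \eqref{pg} is trivial.

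Take $|I_j|=b^j$ and $a_j:=(1-j/r)^+$, and let $x:=S(0,a)$. Lemma \ref{LB} gives
\[
\E|f(x)-f(0)|\le C\rho^{s-1}.
\]
Let $H_0$ be the single copy in level $0$; its amplitude is $a_0=1$. By \eqref{S}, the same point $x$ equals $S(H_0,\tilde a)$, formed with the levels $\tilde I_j:=I_{j+1}$ and the slow profile $\tilde a_j:=a_{j+1}$. The copies in these levels are independent of $H_0$. Hence Lemma \ref{LB}, applied conditionally on $H_0$, gives also
\[
\E|f(x)-f(H_0)|\le C\rho^{s-1}.
\]
The two estimates imply \eqref{pg}, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TG}]
Let $C_0$ be the constant in \eqref{pg}. For $j\ge0$, let $\sigma_j:=\exp(1-2^j)$, so that $L(\sigma_j)=2^{-j}$, and let
\[
E_j:=\bigl\{h:\norm h\le1,\ |f(h)-f(0)|>C_02^{-j(s-1)}\bigr\}.
\]
By Proposition \ref{PG}, the convex hull of $\{|h|:h\in E_j\}$ is disjoint from the open convex set $\{u:\max_Ku<\sigma_j\}$. If $E_j\ne\emptyset$, the Hahn--Banach theorem gives a non-zero functional separating the two sets. It is bounded above on the second set, and is therefore positive. After normalization, it is a probability measure $\mu_j$ with $\norm h_{\mu_j}\ge\sigma_j$ for all $h\in E_j$. If $E_j=\emptyset$, choose $\mu_j$ arbitrarily.

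Let $\mu:=\sum_j2^{-j-1}\mu_j$. If $h\in E_j$, then $\norm h_\mu\ge2^{-j-1}\sigma_j\ge\sigma_{j+1}$. In other words,
\[
L(\norm h_\mu)<2^{-j-1}\implies|f(h)-f(0)|\le C_02^{-j(s-1)} .
\]
This gives \eqref{tg} when $L(\norm h_\mu)<1/2$. The remaining case is trivial, since $|f(h)-f(0)|\le1$.
\end{proof}

\section{A common control measure}

Theorem \ref{TG} can be applied at any base point, but the measure then depends on the point. For a random element that takes its values in a separable subspace, finitely many base points would be enough. This fails when there are jumps at random locations, already for $\etta_{[U,1]}$ with $U$ uniformly distributed. We therefore need a measure that works on a large set of base points.

Say that a bounded set $W\subset C(K)$ is \emph{uniformly totally bounded} if for every $\eta>0$ there is an integer $p(\eta)\ge2$ with the following property: for every probability measure $\mu$ and all $x_1,\dots,x_{p(\eta)}\in W$, there are $i\ne j$ with $\norm{x_i-x_j}_\mu\le\eta$.

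\begin{theorem}\label{TU}
Let $W\subset C(K)$ be uniformly totally bounded and contained in the ball of radius $R\ge1$, and let $\eps>0$. Then there exists $\delta>0$ such that for every $f$ with $\norm f_{s,3R}\le1$ there is a probability measure $\mu$ on $K$ satisfying
\begin{equation}\label{tu}
x\in W,\quad\norm y\le R,\quad\norm{x-y}_\mu\le\delta
\quad\implies\quad|f(x)-f(y)|\le\eps .
\end{equation}
\end{theorem}

Note that $\delta$ does not depend on $f$.

\begin{proof}
Apply Theorem \ref{TG} to $u\mapsto(2R)^{-s}f(z+2Ru)$. We obtain $\eta>0$, depending only on $s$, $R$ and $\eps$, and for each $z$ with $\norm z\le R$ a probability measure $\mu(z)$, such that
\begin{equation}\label{loc}
\norm h\le2R,\quad\norm h_{\mu(z)}\le2\eta
\quad\implies\quad|f(z+h)-f(z)|\le\eps/3 .
\end{equation}
Let $n$ be a large integer, chosen below, and let $\delta:=\eta/n$. Suppose that \eqref{tu} fails for every $\mu$. We can then choose successively $x_j\in W$ and $y_j$ with $\norm{y_j}\le R$, for $j=1,\dots,n$, such that
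\begin{equation}\label{bad}
|f(x_j)-f(y_j)|>\eps,\qquad
\norm{x_j-y_j}_{\mu(x_i)}\le\eta\quad\text{for all }i<j .
\end{equation}
Indeed, at step $j\ge2$ we use the failure of \eqref{tu} for the average of $\mu(x_1),\dots,\mu(x_{j-1})$.

Since $|f(x_j)-f(0)|\le R$, at least $n/\lceil6R/\eps\rceil$ of the values $f(x_j)$ lie in one interval of length $\eps/3$. Consider only these indices. Colour each triple $i<j<l$ with one of four colours, according to which of the inequalities
\begin{equation}\label{col}
\norm{x_j-x_l}_{\mu(x_i)}\le\eta,\qquad
\norm{x_i-x_j}_{\mu(y_l)}\le\eta
\end{equation}
hold. By Ramsey's theorem we may choose $n$, depending only on $R$, $\eps$ and $p(\eta)$, so that there is a set of $p(\eta)+1$ indices in which all triples have the same colour.

Taking $i$ to be the smallest index in this set, the definition of $p(\eta)$ shows that the first inequality in \eqref{col} holds for some triple. Taking $l$ to be the largest index, we see the same for the second inequality. Hence both hold for every triple in the set.

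Fix one such triple, and let $z:=x_i-x_j+y_l$. By \eqref{bad} and \eqref{col},
\[
\norm{z-x_i}_{\mu(x_i)}=\norm{y_l-x_j}_{\mu(x_i)}\le2\eta,\qquad
\norm{z-y_l}_{\mu(y_l)}=\norm{x_i-x_j}_{\mu(y_l)}\le\eta .
\]
Thus, by \eqref{loc}, $f(z)$ is within $\eps/3$ of both $f(x_i)$ and $f(y_l)$. Since also $|f(x_i)-f(x_l)|\le\eps/3$, we obtain $|f(x_l)-f(y_l)|\le\eps$. This contradicts \eqref{bad}.
\end{proof}

\section{An application to Zolotarev distances}

\subsection{Convergence}
We write $\pi$ for the Prohorov distance between the distributions of two random vectors in $\bbR^p$.

\begin{theorem}\label{TZ}
Let $B=\Dm$ or $B=\Cm$, and let $s>1$. Let $X_n$ and $Y_n$ be random elements of $B$. Suppose that the sequence $(Y_n)$ is tight (for example, $Y_n=Y$ for all $n$), and that the real random variables $\norm{X_n}$ are tight. Then the following are equivalent.
\begin{itemize}
\item[(i)] $d_s(X_n,Y_n)\to0$.
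\item[(ii)] For every $p\ge1$,
\[
\sup_{t_1,\dots,t_p\in\oim}\pi\Bigl(\bigl(X_n(t_j)\bigr)_{j=1}^p,\ \bigl(Y_n(t_j)\bigr)_{j=1}^p\Bigr)\to0 .
\]
\item[(iii)] There are couplings of $X_n$ and $Y_n$ such that
\[
\sup_{t\in\oim}\E\min\bigl(1,|X_n(t)-Y_n(t)|\bigr)\to0 .
\]
\end{itemize}
Suppose further that the variables $\norm{X_n}^s$ and $\norm{Y_n}^s$ are uniformly integrable, and that
\begin{equation}\label{mom}
\E\prod_{j=1}^\ell X_n(t_j)=\E\prod_{j=1}^\ell Y_n(t_j)
\end{equation}
for all $n$, all $\ell<s$ and all $t_1,\dots,t_\ell\in\oim$. Then {\rm(i)--(iii)} are also equivalent to
\begin{itemize}
\item[(iv)] $\zeta_s(X_n,Y_n)\to0$.
\end{itemize}
\end{theorem}

Condition \eqref{mom} is just the condition for $\zeta_s(X_n,Y_n)$ to be finite \cite[Theorem 9.2]{Janson}. The implications (iv)$\implies$(i)$\implies$(ii) are standard, cf.\ \cite[Section 2.3]{NS}; the point of the theorem is that they can be reversed. Note that (ii) does not involve $s$. Thus, under the assumptions above, all the distances $d_s$ with $s>1$ give the same convergence.

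We record first the most common case.

\begin{corollary}\label{CZ}
In Theorem \ref{TZ}, suppose that $Y_n=Y$, where $Y$ is continuous in probability. Then {\rm(ii)} may be replaced by the following condition: the finite-dimensional distributions of $X_n$ converge to those of $Y$, and $X_n(t_n)-X_n(t)\to0$ in probability whenever $t_n\to t$.
\end{corollary}

\begin{proof}
If (ii) holds and $t_n\to t$, then $(X_n(t_n),X_n(t))$ converges in distribution to $(Y(t),Y(t))$, and the stated condition follows.

Conversely, suppose that the stated condition holds but (ii) fails. Then along a subsequence there are points $t^n_j\to t_j$, $j=1,\dots,p$, for which the Prohorov distances in (ii) are bounded away from $0$. This is impossible, since both $(X_n(t^n_j))_j$ and $(Y(t^n_j))_j$ converge in distribution to $(Y(t_j))_j$.
\end{proof}

The proof of Theorem \ref{TZ} requires two properties of compact sets.

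\begin{lemma}\label{LK}
Let $\cK\subset\Dm$ be compact in the Skorohod topology.
\begin{itemize}
\item[(i)] $\cK$ is uniformly totally bounded in $C(\hI^m)$.
\item[(ii)] For every $\eps>0$ there is an integer $p$ with the following property. If $Y$ is a random element with $\P(Y\in\cK)\ge1-\eps$, then there is a map $\tau:\oim\to\oim$, taking at most $p$ values, such that
\[
\E\min\bigl(1,|Y(t)-Y(\tau(t))|\bigr)\le(3m+1)\eps,\qquad t\in\oim .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Sigma_N$ be the set of functions $\sum_{j=1}^Nc_j\etta_{[u^j,1]}$ with $|c_j|\le N$ and $u^j\in\oim$. These sets increase with $N$, they are invariant under the time changes in (D2), and their union is dense by (D1). Hence, by compactness, for every $\eps>0$ there is an $N$ such that each $x\in\cK$ is within $\eps$ in norm of some element of $\Sigma_N$. In particular, $\cK$ is bounded.

(i): Let $\mu$ be a probability measure on $\hI^m$. For each coordinate $i$, the functions $\etta\{t_i\ge u\}$, $u\in[0,1]$, are totally ordered. The $L^1(\mu)$-distance between two of them is therefore the difference of their integrals, so they can be covered by at most $1+1/\eta$ sets of diameter at most $\eta$. Taking products and linear combinations, we see that $\Sigma_N$ can be covered by sets of $L^1(\mu)$-diameter at most $\eps$, whose number is bounded in terms of $N$, $m$ and $\eps$. Then $\cK$ is covered by the same number of sets of diameter at most $3\eps$.

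(ii): For $u,v\in[0,1]$, let $\omega_i(x;u,v)$ be the supremum of $|x(t)-x(t')|$ over all $t,t'$ that agree except that $t_i=u$ and $t'_i=v$. This is measurable in $x$ by right-continuity. Define a pseudometric on $[0,1]$ by
\[
\kappa_i(u,v):=\E\bigl[\min\bigl(1,\omega_i(Y;u,v)\bigr)\etta\{Y\in\cK\}\bigr].
\]
If $u_0<\dots<u_M$ and $x\in\cK$, then the approximation by $\Sigma_N$ shows that $\omega_i(x;u_{j-1},u_j)\le2\eps$ for all but at most $N$ indices $j$. Hence
\[
\sum_{j=1}^M\kappa_i(u_{j-1},u_j)\le2\eps M+N .
\]
Consequently, a set in which all $\kappa_i$-distances exceed $3\eps$ has at most $1+N/\eps$ points. A maximal such set $F_i$ is a $3\eps$-net. Let $\tau$ replace each coordinate $t_i$ by a $\kappa_i$-nearest point of $F_i$. The estimate follows by changing one coordinate at a time.
\end{proof}

A norm compact subset of $\Cm$ is also Skorohod compact, so (ii) applies to it. It is trivially uniformly totally bounded in $\Cm$.

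\begin{proof}[Proof of Theorem \ref{TZ}]
(iv)$\implies$(i): This is clear, since $d_s\le\zeta_s$.

(i)$\implies$(ii): Choose arbitrary points $t^n_1,\dots,t^n_p$, and let $\varphi\in C_c^\infty(\bbR^p)$. The functions $x\mapsto\varphi(x(t^n_1),\dots,x(t^n_p))$ are measurable, and they are bounded uniformly in $n$, together with their seminorms $\norm\cdot_{s,\infty}$. Hence
\[
\E\varphi\bigl((X_n(t^n_j))_j\bigr)-\E\varphi\bigl((Y_n(t^n_j))_j\bigr)\to0 .
\]
Both sequences of vectors are tight. Thus every subsequence has a further subsequence along which both converge in distribution, and the two limits agree. It follows that the Prohorov distance tends to $0$. Since the points were arbitrary, (ii) holds.

(ii)$\implies$(iii): Let $\eps>0$, and choose a compact set $\cK$ with $\P(Y_n\in\cK)\ge1-\eps$ for all $n$. Lemma \ref{LK}(ii) gives maps $\tau_n$ for $Y_n$, with ranges $F_n$ of bounded size. By (ii) with $p=2$,
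\[
\sup_t\E\min\bigl(1,|X_n(t)-X_n(\tau_n(t))|\bigr)\le(3m+1)\eps+o(1).
\]
By (ii) and Strassen's theorem \cite[Section 11.6]{Dudley}, the restrictions of $X_n$ and $Y_n$ to $F_n$ can be coupled so that $\max_{t\in F_n}|X_n(t)-Y_n(t)|\to0$ in probability. Since $B$ is a standard Borel space, conditional distributions extend this to a coupling of $X_n$ and $Y_n$. The triangle inequality now gives
\[
\limsup_{n\to\infty}\ \sup_t\E\min\bigl(1,|X_n(t)-Y_n(t)|\bigr)\le2(3m+1)\eps .
\]
Since $\eps$ is arbitrary, (iii) follows by a diagonal choice of the couplings.

(iii)$\implies$(i): Use the couplings in (iii). We claim that if $f_n$ are measurable functions with $\sup_n\norm{f_n}_{s,R}<\infty$ for every finite $R$, then
\begin{equation}\label{claim}
f_n(X_n)-f_n(Y_n)\to0\quad\text{in probability}.
\end{equation}

Let $\eps>0$ and choose $\cK$ as above. Choose $R\ge1$ such that $\cK$ lies in the ball of radius $R$ and $\P(\norm{X_n}>R)\le\eps$ for all $n$. By Lemma \ref{LK}(i) and Theorem \ref{TU}, applied to a fixed multiple of $f_n$, there are $\delta>0$, independent of $n$, and probability measures $\mu_n$ such that
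\[
y\in\cK,\quad\norm x\le R,\quad\norm{x-y}_{\mu_n}\le\delta
\quad\implies\quad|f_n(x)-f_n(y)|\le\eps .
\]
Let $Z_n:=\min(1,|X_n-Y_n|)$, which is a random element of $B$. If $Y_n\in\cK$ and $\norm{X_n}\le R$, then $|X_n-Y_n|\le2RZ_n$. Hence, by Markov's inequality and (D3),
\[
\P\bigl(|f_n(X_n)-f_n(Y_n)|>\eps\bigr)
\le2\eps+\frac{2R}\delta\E\norm{Z_n}_{\mu_n}
\le2\eps+\frac{2R}\delta\sup_t\E Z_n(t).
\]
The last term tends to $0$ by (iii), which proves \eqref{claim}. Apply this to any sequence of test functions for $d_s$. Bounded convergence then gives (i).

(iii)$\implies$(iv): Let $f_n$ be any sequence of test functions for $\zeta_s$. Subtract from $f_n$ its Taylor polynomial of degree $k$ at $0$. By \eqref{mom} and (D4), this preserves measurability and does not change $\E f_n(X_n)-\E f_n(Y_n)$. We may thus assume that
\begin{equation}\label{growth}
\norm{D^\ell f_n(x)}\le\norm x^{s-\ell},\qquad0\le\ell\le k .
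\end{equation}
Then \eqref{claim} applies. Moreover, $|f_n(X_n)-f_n(Y_n)|\le\norm{X_n}^s+\norm{Y_n}^s$, which is uniformly integrable. Hence $\E f_n(X_n)-\E f_n(Y_n)\to0$, and (iv) follows.
\end{proof}

\subsection{Examples and comments}
We end with two examples, both with $m=1$. The first gives the exact size of the Zolotarev distance caused by one spike at a random place. In both, $J$ is uniformly distributed on $\{1,\dots,n\}$.

\begin{example}\label{Espike}
Let $e_j$ be the tent function of height $1$ on $[(j-1)/n,j/n]$, with its peak at the midpoint $t_j$. Let $\xi,\xi_1,\dots,\xi_n$ be independent symmetric signs, independent of $J$, and define
\[
X_n:=\xi e_J,\qquad Y_n:=n^{-1/2}\sum_{j=1}^n\xi_je_j .
\]
The mixed moments of orders at most $3$ agree. For $1<s\le4$ and large $n$ we have
\begin{equation}\label{spike}
c(\log n)^{1-s}\le\zeta_s(X_n,Y_n)\le C(\log n)^{1-s}.
\end{equation}
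For the upper bound, normalize the test function $f$ as in \eqref{growth}. Then $|f(Y_n)|\le n^{-s/2}$, while Proposition \ref{PG} gives $\E|f(X_n)|\le CL(1/n)^{s-1}$. For the lower bound, use \eqref{soft} with $\beta=4\log n$; then $\E F_\beta(X_n)\ge1/2$ and $F_\beta(Y_n)\le1/4+n^{-1/2}$.

Here $\norm{Y_n}\to0$ but $\norm{X_n}=1$. Hence, for piecewise linear processes with mesh of order $1/n$, a bound $\zeta_s(X_n,Y_n)=O(\log^{1-s}n)$ does not transfer weak convergence from $Y_n$ to $X_n$. For $s=2$ and $s=3$, this is the order that appears, with $o$ instead of $O$, in the rate conditions of \cite[Section 2.3]{NS}.

If we multiply both $X_n$ and $Y_n$ by $2\log n$, then (iii) in Theorem \ref{TZ} still holds, but (i) fails. To see this, use a small multiple of the test function $\psi(F_1(x)-\log n)$, where $\psi$ is smooth, with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$. Thus the assumption on $\norm{X_n}$ cannot be omitted.
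\end{example}

\begin{example}
Nor can the tightness of $(Y_n)$ be replaced by boundedness. Let $r_1,r_2,\dots$ be the right-continuous Rademacher functions on $[0,\frac12)$, extended by $0$ to $[0,1]$. Let $t_j:=1-2^{-j}$ and $e_j:=\etta_{[t_j,t_{j+1})}$, and define
\[
Y_n:=r_J,\qquad X_n:=r_J+e_J .
\]
Both have norm $1$, and $\sup_t\E|X_n(t)-Y_n(t)|=1/n$, so (iii) holds.

Let $z_j(x):=2\int_0^{1/2}x(t)r_j(t)\dd t$; then $x\mapsto(z_j(x))_j$ is a bounded operator into $\ell^2$. Choose $\varphi\in C_c^\infty(\bbR)$ with $\varphi(0)=0$ and $\varphi(1)=1$, and let
\[
f(x):=\varphi\Bigl(\sum_jz_j(x)^2\Bigr)\sum_j\varphi\bigl(x(t_j)\bigr)z_j(x)^2 .
\]
This function is measurable and bounded, with bounded derivatives of all orders. Since $f(X_n)=1$ and $f(Y_n)=0$, (i) fails for every $s$.
\end{example}

\begin{problem}
Is there a description of $d_s(X_n,Y_n)\to0$, without reference to test functions, for uniformly bounded $X_n$ and $Y_n$ when neither sequence is tight?
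\end{problem}

\end{document}
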